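\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{notat}[thm]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Ex}{\mathsf{Ex}}
\newcommand{\Lex}{\mathsf{Lex}}
\newcommand{\Cont}{\mathsf{Cont}}
\newcommand{\Cocont}{\mathsf{Cocont}}
\newcommand{\Pres}{\mathsf{Pres}}
\newcommand{\Qcoh}{\mathsf{Qcoh}}
\newcommand{\Grt}{\mathsf{Grt}_{\flat}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\ca}{\mathcal{A}}
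\newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}

\title{Exponentials of Grothendieck categories as Gabriel quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Liberti and Ramos Gonz\'alez proved that, in the monoidal $2$-category $\Grt$ of Grothendieck categories and flat morphisms, an object is exponentiable precisely when it is continuous. We give a short proof of their theorem. For $\ce$ continuous and $\cb$ arbitrary, we construct $\cb^\ce$ as a single Gabriel quotient of a module category. For the converse, we lift one object along a Gabriel--Popescu localization, which exhibits an exponentiable category as a retract of the category of flat modules over a ring. The proof needs no theory of injective Grothendieck categories, no pullbacks in $\Grt$ and no Cauchy completions of $2$-categories.
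\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General setting}
One can read a Grothendieck category as the category of quasi-coherent sheaves on a noncommutative space, or as a linear topos. The flat morphisms of the first reading and the geometric morphisms of the second are the same thing: adjunctions whose left adjoint is exact. They are the $1$-cells of a $2$-category $\Grt$, in which the tensor product $\boxtimes$ of \cite{LRS} stands in for the product of spaces. An object $\ce$ is \emph{exponentiable} if every $\cb$ has a mapping space $\cb^\ce$, characterized by
\[ \Grt(\ca\boxtimes\ce,\cb)\simeq\Grt(\ca,\cb^\ce). \]
By the main theorem of \cite{DR}, this happens exactly when $\ce$ is \emph{continuous}, that is, when $\colim\colon\Ind(\ce)\to\ce$ has a left adjoint. Such categories are also called compactly assembled. Among Grothendieck categories they are those satisfying AB6 \cite[Rem 1.42]{Efimov}, a fact we shall not need. This note gives a simpler proof of the theorem of \cite{DR}, in its full generality.

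\subsection{Exponentiability}

\subsubsection{Locales and topoi}
Hyland \cite{Hyland} showed that a locale is exponentiable exactly when its frame is continuous, and he presented the exponentials by generators and relations. Johnstone and Joyal \cite{JJ} introduced continuous categories and proved the corresponding theorem for topoi. The case of $\infty$-topoi is due to Anel and Lejay \cite{AL} and, independently, to Lurie \cite[Thm 21.1.6.12]{SAG}.

\subsubsection{Grothendieck categories}
The only proof of the linear theorem that we know is that of \cite{DR}, which is modelled on \cite{JJ} and \cite{AL}. It develops a theory of injective and quasi-injective Grothendieck categories, and relates them to continuous categories through a biequivalence of Cauchy-completed $2$-categories. To construct $\cb^\ce$, it writes $\cb$ as a pullback of free objects of $\Grt$, shows that module categories are exponentiable, and so reduces to the case in which $\cb$ is the object classifier. That case is settled by comparing two idempotents.

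\subsubsection{The present proof}
We avoid all of these reductions. Present $\cb$ as a localization of $\Mod(R)$, and $\ce$ as a coreflective subcategory of a locally finitely presentable category $\cl$. An exact cocontinuous functor $\cb\to\ca\boxtimes\ce$ is then an $R$-module in $\ca\boxtimes\cl$ subject to two conditions. All such $R$-modules are classified by a module category $\cp$. The key observation is that both conditions ask the classifying functor $\cp\to\ca$ to invert certain morphisms which do not depend on $\ca$. So $\cb^\ce$ is a Gabriel quotient of $\cp$.

As far as we know, this treatment of an arbitrary target is new, but several ingredients are not. The plan of giving generators and relations for every target is Hyland's. The description of $\ca\boxtimes\ce$ as a coreflective subcategory of $\ca\boxtimes\cl$ is central in \cite{AL} and \cite{DR} and goes back to \cite{JJ}. Our proof of necessity is the injectivity argument of those papers, cut down to the one lifting it needs. The auxiliary statements \ref{lem:flat}, \ref{prop:S} and \ref{prop:cont} are known, and are credited where they appear. We prove them all, so that no result of \cite{DR} is assumed.

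\subsection{Structure of the paper}
\begin{itemize}
\item[\S 2] fixes notation and recalls the classical facts on \textbf{localizations}.
\item[\S 3] recalls the \textbf{tensor product} and checks that it preserves flatness.
\item[\S 4] describes the module category that \textbf{classifies} objects of $\ca\boxtimes\cl$.
\item[\S 5] gives two reformulations of \textbf{continuity}.
\item[\S 6] proves the \textbf{main theorem}:
\begin{thm*}[Theorem \ref{thm:main}]
Let $\ce$ be a Grothendieck category. Then $\ce$ is exponentiable in $\Grt$ precisely when it is continuous. This holds whenever $\ce$ is locally finitely presentable.
\end{thm*}
\item[\S 7] spells out the construction for quasi-coherent sheaves.
\end{itemize}

\section{Preliminaries}

This section sets up $\Grt$ and lists what we use about Gabriel quotients and modules.

\begin{notat}
Categories, functors and algebras are linear over an arbitrary commutative ring $k$. We write $\Cocont$, $\Cont$ and $\Lex$ for the categories of functors that preserve small colimits, small limits and finite limits respectively. For a small category $\fc$ we put $\Mod(\fc)=[\fc^\circ,\Mod(k)]$. An algebra $R$ is viewed as a category with one object, so $[R,\cc]$ is the category of left $R$-modules in $\cc$. The finitely presentable objects of $\cl$ form the full subcategory $\cl_\omega$. In a $2$-categorical context, \emph{natural} means pseudonatural.
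\end{notat}

\begin{defn}
For Grothendieck categories $\ca$ and $\cb$, let $\Ex(\cb,\ca)$ be the category of exact cocontinuous functors $\cb\to\ca$ and natural transformations. The $2$-category $\Grt$ has the Grothendieck categories as objects, and $\Grt(\ca,\cb)=\Ex(\cb,\ca)$.
\end{defn}

We work with the functors in $\Ex$ throughout. A \emph{reflector} is a functor with a fully faithful right adjoint, and a \emph{localization} is an exact reflector. A full subcategory of a Grothendieck category is \emph{localizing} if it is closed under subobjects, quotients, extensions and coproducts. We use three classical results.

\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} (Gabriel \cite[Ch.~III]{Gabriel}.) If $\cn$ is localizing in a Grothendieck category $\cp$, then $\cp/\cn$ is a Grothendieck category and $\cp\to\cp/\cn$ is a localization with kernel $\cn$. Every localization of $\cp$ is of this form. Precomposition identifies $\Ex(\cp/\cn,\ca)$ with the full subcategory of $\Ex(\cp,\ca)$ of functors that vanish on $\cn$.
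\item\label{G2} (Gabriel--Popescu \cite{GP}.) Every Grothendieck category $\cb$ admits a localization $\Mod(R)\to\cb$, where $R$ is the endomorphism algebra of a generator.
\item\label{G3} (Eilenberg--Watts; Govorov--Lazard \cite{Lazard}.) For $\cc$ cocomplete, restriction to the representables is an equivalence $\Cocont(\Mod(\fc),\cc)\simeq[\fc,\cc]$. In particular, $\Ex(\Mod(R),\Mod(k))$ is the category of flat left $R$-modules. This category is finitely accessible, every flat module being a filtered colimit of finitely generated free ones.
\end{enumerate}

\begin{lem}\label{lem:invert}
Let $\Sigma$ be a class of morphisms in a Grothendieck category $\cp$. There is a localizing subcategory $\cn$ such that, for every $\ca$, a functor $F\in\Ex(\cp,\ca)$ inverts $\Sigma$ if and only if it vanishes on $\cn$.
\end{lem}
\begin{proof}
Let $\cn$ be the smallest localizing subcategory containing the kernels and cokernels of the members of $\Sigma$. An exact $F$ inverts $\Sigma$ if and only if it kills these objects, and the objects killed by $F$ form a localizing subcategory.
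\end{proof}

\section{The tensor product}

We now recall the background needed to state the theorem.

\subsection{Basic properties}
Let $\Pres$ be the $2$-category of locally presentable categories and cocontinuous functors. For the first two facts below, see \cite[Ch.~5]{Bird} and \cite[\S 2]{BCJ}. The third is the construction of \cite[\S 2.6 and Thm 5.4]{LRS}.

\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} The $2$-category $\Pres$ has a symmetric monoidal structure $\boxtimes$ with unit $\Mod(k)$. Cocontinuous functors on $\cc\boxtimes\cd$ are equivalent to bilinear functors on $\cc\times\cd$ that are cocontinuous in each variable. The functor $F\boxtimes\cd$ corresponds to $(c,d)\mapsto Fc\boxtimes d$, so $F\mapsto F\boxtimes\cd$ preserves pointwise colimits.
\item\label{T2} There is an equivalence $\cc\boxtimes\cd\simeq\Cont(\cd^\circ,\cc)$ under which the right adjoint of $F\boxtimes\cd$ is postcomposition with the right adjoint $F_*$ of $F$. In particular, if $F$ is a reflector then so is $F\boxtimes\cd$.
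\item\label{T3} If $a\colon\Mod(R)\to\ca$ and $b\colon\Mod(S)\to\ce$ are localizations, then so is $a\boxtimes b\colon\Mod(R\otimes_k S)\to\ca\boxtimes\ce$. In particular, $\ca\boxtimes\ce$ is a Grothendieck category.
\end{enumerate}

From \ref{T2} and \ref{G3} we get equivalences
\begin{equation}\label{eq:modules}
\cc\boxtimes\Mod(R^\circ)\simeq[R,\cc]\simeq\Cocont(\Mod(R),\cc).
\end{equation}
They are natural in $\cc\in\Pres$, where $F$ acts on the last two terms by postcomposition, because $F\circ-$ is left adjoint to $F_*\circ-$ on $[R,-]$.

\subsection{Flatness and exponentials}
The next lemma shows that $\boxtimes$ restricts to $\Grt$. It is proved in \cite[\S 3.2]{DR}, from which we borrow the device of composing with a reflector; see also \cite[Prop 5.1.8]{Stefanich}.

\begin{lem}\label{lem:flat}
If $F\in\Ex(\ca,\ca')$ and $\ce$ is a Grothendieck category, then $F\boxtimes\ce$ is exact.
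\end{lem}
\begin{proof}
If $p$ is a reflector and $Kp$ is left exact, then $K\cong Kpp_*$ is left exact. We use this twice. Choose localizations $a\colon\Mod(R)\to\ca'$ and $b\colon\Mod(S)\to\ce$. By \ref{T3}, the composite $(\ca'\boxtimes b)(a\boxtimes\Mod(S))$ is exact, so $\ca'\boxtimes b$ is left exact. By \eqref{eq:modules}, $F\boxtimes\Mod(S)$ is exact. Therefore
\[ (F\boxtimes\ce)(\ca\boxtimes b)\cong(\ca'\boxtimes b)(F\boxtimes\Mod(S)) \]
is left exact, and hence so is $F\boxtimes\ce$.
\end{proof}

\begin{defn}
A Grothendieck category $\ce$ is \emph{exponentiable} in $\Grt$ if for each Grothendieck category $\cb$ there are a Grothendieck category $\cb^\ce$ and an equivalence
\[ \Ex(\cb^\ce,\ca)\simeq\Ex(\cb,\ca\boxtimes\ce), \]
natural in $\ca$ with respect to exact cocontinuous functors.
\end{defn}

\section{The classifying category $\sfS(\cl)$}

Let $\cl$ be a locally finitely presentable category, not necessarily abelian, and put
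\[ \sfS(\cl)=\Mod(\cl_\omega^\circ). \]
The following linear form of Diaconescu's theorem is well known; compare \cite[\S 6]{Kelly} and \cite[\S\S 4, 6]{DR}. The use of Baer's criterion in its proof follows Mitchell's proof of the Gabriel--Popescu theorem \cite{Mitchell}.

\begin{prop}\label{prop:S}
For every Grothendieck category $\ca$ there are equivalences
\[ \ca\boxtimes\cl\simeq\Lex(\cl_\omega^\circ,\ca)\simeq\Ex(\sfS(\cl),\ca). \]
They are natural with respect to $F\in\Ex(\ca,\ca')$, acting on the last two terms by postcomposition.
\end{prop}
\begin{proof}
Put $\fc=\cl_\omega^\circ$, an additive category with kernels. As $\cl=\Ind(\cl_\omega)$, restriction gives $\Cont(\cl^\circ,\ca)\simeq\Lex(\fc,\ca)$, which by \ref{T2} is the first equivalence. Both $F$ and $F_*$ are left exact, so $F\circ-$ is left adjoint to $F_*\circ-$ on $\Lex(\fc,-)$. Naturality follows from \ref{T2} by passing to left adjoints.

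For the second equivalence, by \ref{G3} we must show that $f\colon\fc\to\ca$ is left exact if and only if its cocontinuous extension $f_!\colon\Mod(\fc)\to\ca$ is exact. If $f_!$ is exact then $f$ is left exact, because the Yoneda embedding $c\mapsto h_c$ is.

Suppose that $f$ is left exact. A finitely generated submodule $J\subseteq h_c$ is the image of $h_w$ for some $w\colon c'\to c$, so $J=\coker(h_{\ker w}\to h_{c'})$. Thus $f_!J=\coker(\ker f(w)\to fc')$, and $f_!J\to fc$ is monic. Since filtered colimits in $\ca$ are exact, $f_!J\to fc$ is monic for every submodule $J\subseteq h_c$. Let $I$ be an injective cogenerator of $\ca$, and let $I'=\ca(f-,I)$ be its image under the right adjoint of $f_!$. By adjunction, every map $J\to I'$ extends to $h_c$, so $I'$ is injective by Baer's criterion. Hence $\ca(f_!-,I)\cong\operatorname{Hom}(-,I')$ is exact, and so is $f_!$.
\end{proof}

\section{Continuous linear categories}

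We need continuity in two forms, one for each implication of the main theorem. Both are due to Johnstone and Joyal \cite[\S 2]{JJ}; see \cite[\S 5.2]{DR} for the linear setting.

\begin{defn}
A category $\ce$ with filtered colimits is \emph{continuous} if the functor $\colim\colon\Ind(\ce)\to\ce$ has a left adjoint.
\end{defn}

\begin{prop}\label{prop:cont}
The following conditions on a Grothendieck category $\ce$ are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\ce$ is continuous.
\item There are a locally finitely presentable category $\cl$ and an adjunction $\ell\colon\ce\rightleftarrows\cl:\!q$ whose left adjoint $\ell$ is fully faithful and whose right adjoint $q$ is cocontinuous.
\item There are a finitely accessible category $\cf$ and functors $s\colon\ce\to\cf$ and $r\colon\cf\to\ce$ that preserve filtered colimits and satisfy $rs\cong1_\ce$.
\end{enumerate}
\end{prop}
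\begin{proof}
(1)$\Rightarrow$(2). Let $\ell$ be the left adjoint of $\colim$. It is fully faithful, because the right adjoint $\ce\hookrightarrow\Ind(\ce)$ of $\colim$ is. Let $g$ be a generator of $\ce$. Choose a small full subcategory $\fe\subseteq\ce$ that is closed under finite colimits and contains the terms of the ind-object $\ell(g)$. Then $\cl=\Ind(\fe)=\Lex(\fe^\circ,\Mod(k))$ is locally finitely presentable. The full inclusion $\cl\subseteq\Ind(\ce)$ has a right adjoint, restriction of presheaves to $\fe$, so $\cl$ is closed under colimits in $\Ind(\ce)$. Every object of $\ce$ is a cokernel of a map between coproducts of copies of $g$, so $\ell$ takes values in $\cl$. Let $q$ be the restriction of $\colim$ to $\cl$. It is right adjoint to $\ell\colon\ce\to\cl$, and it is cocontinuous as a composite of two left adjoints.

(2)$\Rightarrow$(3). Take $s=\ell$ and $r=q$.

(3)$\Rightarrow$(1). Identify $rs$ with the identity. Given $e\in\ce$, write $se=\colim_i x_i$ as a filtered colimit of finitely presentable objects. The ind-object $X=(rx_i)_i$ has colimit $e$. For an ind-object $Y=(y_j)_j$ of $\ce$, consider the maps
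\begin{align*}
\ce(e,\colim Y)&\xrightarrow{\ s\ }\cf(\colim_i x_i,\colim_j sy_j)=\lim_i\colim_j\cf(x_i,sy_j)\\
&\xrightarrow{\ r\ }\lim_i\colim_j\ce(rx_i,y_j)=\Ind(\ce)(X,Y)\xrightarrow{\ \colim\ }\ce(e,\colim Y).
\end{align*}
They are natural in $Y$, and their composite sends $f$ to $rs(f)=f$. So $\ce(e,\colim-)$ is a retract of a representable functor. It is therefore representable, since idempotents split in $\Ind(\ce)$. As $e$ was arbitrary, $\colim$ has a left adjoint.
\end{proof}

\section{Main theorem}

\begin{thm}[{\cite[Thm 6.1]{DR}}]\label{thm:main}
Let $\ce$ be a Grothendieck category. Then $\ce$ is exponentiable in $\Grt$ precisely when it is continuous. This holds whenever $\ce$ is locally finitely presentable.
\end{thm}

The last assertion follows from Proposition \ref{prop:cont} with $\cl=\ce$. Each of the two implications has its own subsection. Both use the bicategorical Yoneda lemma: for a pseudofunctor $T$, a natural equivalence $\Ex(\cp,-)\simeq T$ is isomorphic to $F\mapsto T(F)(u)$, where $u\in T(\cp)$ is the image of $1_\cp$.

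\subsection{Exponentiability implies continuity}

\begin{thm}
If $\ce$ is exponentiable, then it is continuous.
\end{thm}
\begin{proof}
By Proposition \ref{prop:S}, the category $\cb=\sfS(\Mod(k))$ satisfies $\Ex(\cb,\ca)\simeq\ca$ naturally in $\ca$. Put $\cx=\cb^\ce$. By Yoneda, there is an object $u\in\cx\boxtimes\ce$ such that
\[ \Ex(\cx,\ca)\to\ca\boxtimes\ce,\qquad F\mapsto(F\boxtimes\ce)(u), \]
is an equivalence for every $\ca$. Choose a localization $a\colon\Mod(R)\to\cx$. As $a\boxtimes\ce$ is a reflector, we have $u\cong(a\boxtimes\ce)(v)$ for some $v$. For $\ca=\Mod(k)$, the equivalence above therefore factors as
\[ \Ex(\cx,\Mod(k))\xrightarrow{\ F\mapsto Fa\ }\Ex(\Mod(R),\Mod(k))\xrightarrow{\ G\mapsto(G\boxtimes\ce)(v)\ }\ce. \]
Filtered colimits in the first two categories are computed pointwise, as they are exact in $\Mod(k)$. So the first arrow preserves them, and the second does by \ref{T1}. The middle category is finitely accessible by \ref{G3}. Thus $\ce$ satisfies condition (3) of Proposition \ref{prop:cont}.
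\end{proof}

\subsection{Continuity implies exponentiability}

We embed $\Ex(\cb,-\boxtimes\ce)$ in a larger pseudofunctor, represent the larger one, and then impose the missing relations.

\begin{thm}\label{thm:construction}
Let $\ce$ be a continuous Grothendieck category, with $\ell\colon\ce\rightleftarrows\cl:\!q$ as in Proposition \ref{prop:cont}. Let $\cb$ be a Grothendieck category, with a localization $a\colon\Mod(R)\to\cb$. Then $\cb^\ce$ exists and is a Gabriel quotient of $\sfS([R,\cl])$.
\end{thm}
\begin{proof}
Write $\ell_\ca=\ca\boxtimes\ell$ and $q_\ca=\ca\boxtimes q$. Since $\boxtimes$ is a pseudofunctor, $\ell_\ca\dashv q_\ca$ is an adjunction of cocontinuous functors with invertible unit, so $\ell_\ca$ is fully faithful. For the same reason $\ell_\ca$, $q_\ca$ and the counit $\epsilon\colon\ell_\ca q_\ca\Rightarrow1$ are natural in $\ca$. Call a morphism $m$ of $\Mod(R)$ \emph{locally monic} if $a(m)$ is monic.

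\begin{itemize}[leftmargin=4em]
\item[Step 1] \emph{The embedding.} The functor
\begin{equation}\label{eq:embedding}
\Ex(\cb,\ca\boxtimes\ce)\to\Cocont(\Mod(R),\ca\boxtimes\cl),\qquad H\mapsto\ell_\ca Ha,
\end{equation}
is natural in $\ca$. It is fully faithful, because $\ell_\ca$ is fully faithful and $a$ is a reflector. We claim that $G$ lies in its essential image if and only if
\begin{enumerate}[label=(\roman*)]
\item $\epsilon_{G(M)}$ is invertible for every $M\in\Mod(R)$, and
\item $q_\ca G(m)$ is monic for every locally monic $m$.
\end{enumerate}
If $G=\ell_\ca Ha$, then (i) holds by a triangle identity, and (ii) holds because $q_\ca G\cong Ha$. Conversely, assume (i) and (ii). By (ii), the cocontinuous functor $q_\ca G$ preserves monomorphisms, so it is exact. It also kills every $N$ with $a(N)=0$, since then $N\to0$ is locally monic. By \ref{G1}, $q_\ca G\cong Ha$ for some $H\in\Ex(\cb,\ca\boxtimes\ce)$, and by (i), $G\cong\ell_\ca Ha$.

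\item[Step 2] \emph{The generators.} The category $[R,\cl]$ is locally finitely presentable: it is cocomplete, and the free modules $R\otimes_k x$ with $x\in\cl_\omega$ are finitely presentable and form a strong generator. Put $\cp=\sfS([R,\cl])$. Proposition \ref{prop:S} and \eqref{eq:modules} give natural equivalences
\begin{align*}
\Ex(\cp,\ca)\simeq\ca\boxtimes[R,\cl]&\simeq\ca\boxtimes\cl\boxtimes\Mod(R^\circ)\\
&\simeq\Cocont(\Mod(R),\ca\boxtimes\cl).
\end{align*}
By Yoneda, the composite is $F\mapsto(F\boxtimes\cl)\,U$ for a fixed cocontinuous functor $U\colon\Mod(R)\to\cp\boxtimes\cl$.

\item[Step 3] \emph{The relations.} Let $F\in\Ex(\cp,\ca)$ and $G=(F\boxtimes\cl)\,U$. By naturality of the counit in $\ca$, condition (i) says that $F\boxtimes\cl$ inverts the morphisms $\epsilon_{U(M)}$. For $m$ locally monic, put $K_m=\ker q_\cp U(m)\in\cp\boxtimes\ce$. We have $q_\ca G\cong(F\boxtimes\ce)\,q_\cp U$, and $F\boxtimes\ce$ is exact by Lemma \ref{lem:flat}. Hence
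\[ \ell_\ca\bigl(\ker q_\ca G(m)\bigr)\cong\ell_\ca(F\boxtimes\ce)(K_m)\cong(F\boxtimes\cl)(\ell_\cp K_m). \]
As $\ell_\ca$ is faithful, condition (ii) says that $F\boxtimes\cl$ inverts the morphisms $\ell_\cp K_m\to0$.

By Proposition \ref{prop:S}, $\cp\boxtimes\cl\simeq\Lex(\cl_\omega^\circ,\cp)$, and $F\boxtimes\cl$ is postcomposition with $F$. So $F\boxtimes\cl$ inverts a morphism exactly when $F$ inverts its components. Let $\Sigma$ be the class of all components of the morphisms $\epsilon_{U(M)}$ and $\ell_\cp K_m\to0$. This is a class of morphisms of $\cp$ that depends on neither $\ca$ nor $F$, and $G$ satisfies (i) and (ii) if and only if $F$ inverts $\Sigma$.
\end{itemize}
Let $\cn$ be the localizing subcategory that Lemma \ref{lem:invert} associates with $\Sigma$. By \ref{G1} and the three steps, $\Ex(\cp/\cn,\ca)$ and $\Ex(\cb,\ca\boxtimes\ce)$ both embed naturally and fully faithfully in $\Ex(\cp,\ca)$, with the same essential image. They are therefore naturally equivalent, and $\cb^\ce=\cp/\cn$.
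\end{proof}

\begin{rem}
The proof does not require $\cl$ to be abelian or $\ell$ to be exact. The kernels $K_m$ are formed in the abelian category $\cp\boxtimes\ce$, and $\ell_\cp$ is applied to them only to test whether they vanish. Continuity is what makes this test commute with every $F$.
\end{rem}

\section{An example from algebraic geometry}

When $\ce$ is locally finitely presentable we may take $\cl=\ce$ and $\ell=q=1$, so that condition (i) disappears.

\begin{exa}
Let $X$ be a quasi-compact quasi-separated $k$-scheme. Then $\Qcoh(X)$ is locally finitely presentable (see \cite[Cor 6.9.12]{EGA}), and hence exponentiable, as observed in \cite[\S 7]{DR}. Let $\cb$ be any Grothendieck category, for instance $\Qcoh(Y)$ for a $k$-scheme $Y$, and let $R$ be the endomorphism algebra of a generator. Write $\fc$ for the category of finitely presentable objects among the quasi-coherent left $R\otimes_k\mathcal{O}_X$-modules. Theorem \ref{thm:construction} gives
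\[ \cb^{\Qcoh(X)}\simeq[\fc,\Mod(k)]/\cn. \]
Here $\cn$ is the localizing subcategory generated by the objects $K_m(x)$, where $m$ is locally monic and $x$ is a finitely presented quasi-coherent sheaf on $X$.
\end{exa}

\end{document}
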